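\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Aut}{\mathrm{Aut}^+}
\newcommand{\Homeo}{\mathrm{Homeo}^+}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Groups Acting on Singular Bifoliated Planes]{Actions on the Line for Groups Acting on Singular Bifoliated Planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

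\begin{document}

\begin{abstract}
Camargo-Rios and Lu showed that the automorphisms of a non-singular bifoliated plane that preserve both orientations form a left-orderable group. We prove that this group embeds in $\Homeo(\R)$, which answers a question of theirs, and that one invariant foliation is enough for left-orderability. Both results hold in the presence of prong singularities if no element rotates the prongs of a singular point. They also hold with arbitrary rotations if leaf stabilizers are cyclic and transversely hyperbolic, and so for every Anosov-like action preserving orientations. An example shows that left-orderability of all stabilizers is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{left-order} on a group is a linear order preserved by left multiplication. Every subgroup of $\Homeo(\R)$ is left-orderable, and every countable left-orderable group embeds in $\Homeo(\R)$. For larger groups the two properties differ: Mann \cite{mann} found a left-orderable group with the cardinality of the continuum that has no non-trivial action on the line.

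We study both properties for groups that preserve one or two foliations of the plane, possibly with singularities.

\begin{definition}\label{def: plane}
A \emph{foliated plane} $(P,\F)$ consists of an oriented topological plane $P$, a closed discrete set $\Sigma\subset P$ of \emph{singular points}, and an oriented $C^0$ foliation $\F$ of $P\setminus\Sigma$ such that:
\begin{enumerate}
\item in some coordinate $z$ centered at $v\in\Sigma$, the foliation is given by the level sets of $\im z^k$, where $k=k(v)\geq 2$;
\item each of the $2k$ leaves issuing from $v$, called its \emph{prongs}, forms with $v$ a properly embedded ray, and all other leaves, called \emph{regular}, are properly embedded lines.
\end{enumerate}
The union of $v$ and its prongs is counted as one \emph{singular leaf}. A \emph{bifoliated plane} $(P,\F_1,\F_2)$ carries two such foliations with the same singular set, transverse off $\Sigma$ and given by $\im z^k$ and $\re z^k$ near each singular point.
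\end{definition}

Only even numbers of prongs appear because the foliations are oriented. Let $\Aut(P,\F)$ be the group of orientation-preserving homeomorphisms of $P$ that preserve $\F$ and its orientation, and let $\Aut(P,\F_1,\F_2)=\Aut(P,\F_1)\cap\Aut(P,\F_2)$. Camargo-Rios and Lu \cite[Theorem 1.2]{cl} proved that $\Aut(P,\F_1,\F_2)$ is left-orderable when $\Sigma=\emptyset$. They asked whether it embeds in $\Homeo(\R)$, and whether singularities can be allowed \cite[Section 5]{cl}.

Call an element of $\Aut(P,\F)$ a \emph{rotation} if it fixes a singular point and permutes its prongs non-trivially. A rotation may have finite order, so the singular case needs some hypothesis. An element that preserves a regular leaf or a prong has a \emph{holonomy germ} on a transversal to it, obtained by applying the element and sliding back along the leaves.

\begin{definition}
A subgroup $G\leq\Aut(P,\F)$ is \emph{transversely hyperbolic} if every leaf stabilizer is trivial or infinite cyclic, and every holonomy germ of a non-trivial element is a topological contraction or expansion.
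\end{definition}

\begin{theorem}\label{thm: main}
Let $(P,\F)$ be a foliated plane and let $G\leq \Aut(P,\F)$. Suppose that
\begin{enumerate}
\item[(a)] $G$ contains no rotation, or
\item[(b)] $G$ is transversely hyperbolic.
\end{enumerate}
Then $G$ is left-orderable. If moreover $G\leq\Aut(P,\F,\F')$ for a bifoliated plane $(P,\F,\F')$, then $G$ is isomorphic to a subgroup of $\Homeo(\R)$.
\end{theorem}

Condition (a) is automatic when $\Sigma=\emptyset$. As observed in \cite{cl}, $\Homeo(\R)$ acts diagonally on the trivially bifoliated plane $\R^2$. So the groups in the theorem of Camargo-Rios and Lu can be identified exactly.

\begin{corollary}\label{cor: nonsingular}
A group acts faithfully on some non-singular bifoliated plane, preserving both foliations and their orientations, if and only if it embeds in $\Homeo(\R)$.
\end{corollary}

For non-singular planes, the embedding was previously known when the group is countable, when a leaf space has finitely many positive or finitely many negative ends \cite{cl}, and when the action is Anosov-like \cite{camargo}. Anosov-like actions \cite{bfm,bbm} axiomatize the action of a $3$-manifold group on the orbit space of a pseudo-Anosov flow. On singular planes they may contain rotations, and they are covered by (b).

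\begin{corollary}\label{cor: anosov}
Every group with an Anosov-like action on a possibly singular bifoliated plane, preserving the orientations of both foliations, embeds in $\Homeo(\R)$.
\end{corollary}

This applies to the fundamental group of any closed $3$-manifold carrying a pseudo-Anosov flow with co-orientable stable and unstable foliations. The closest earlier result is due to Zung \cite{zung}, who treated such flows when they come from surgeries of a common sign on a suspension; see also \cite{zhao26} for related Dehn fillings. Zung glues branches of a leaf space together to obtain an equivariant monotone map to $\R$, an idea that goes back to Thurston and appears in \cite{calegari}. We deduce case (b) from a general existence theorem for such maps.

\begin{theorem}\label{thm: develop}
Let $G\leq\Aut(P,\F)$ be countable and transversely hyperbolic. Then there are a homomorphism $\rho\colon G\to\Homeo(\R)$ and a continuous map $D\colon P\to\R$, constant on leaves and strictly increasing along positive transversals, with $D\circ g=\rho(g)\circ D$ for all $g\in G$.
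\end{theorem}

One might hope to replace (a) and (b) by the necessary condition that the stabilizers of singular points be left-orderable. This is not possible.

\begin{proposition}\label{prop: example}
There are a bifoliated plane and a finitely generated torsion-free group $G\leq\Aut(P,\F_1,\F_2)$ that is not left-orderable, although the stabilizer of every point and of every leaf is left-orderable.
\end{proposition}

In case (a) we first change the circular order at infinity by rearranging the sectors at each singular point. This is the recalibration of Boyer--Gordon--Hu \cite{bgh}; compare the flips in \cite{cd}. We then lift the new circular order to a linear one, as one lifts a circle action with zero Euler class. The result is encoded by a function on pairs with odd integer values, like the orders of Dicks--\v{S}uni\'c \cite{ds} and Zhao \cite{zhao}.

In case (b) the sectors may have no invariant linear order, and a different method is needed. We continue the partial maps that $G$ induces on transversals past the ends of their domains by reflection. The reflections are constructed one at a time, by a $C^0$ argument in the style of Kupka--Smale, so that all newly created fixed points are again hyperbolic. This lets the process run transfinitely until every map is globally defined.

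\subsection*{Outline}
Section \ref{sec: prelim} fixes notation. Case (a) of Theorem \ref{thm: main} is proved in Section \ref{sec: a}. Section \ref{sec: germs} contains the continuation argument, which does not involve the plane. In Section \ref{sec: b} we prove Theorem \ref{thm: develop}, case (b), Corollary \ref{cor: anosov} and Proposition \ref{prop: example}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Orders}
We use three standard facts \cite{dnr}. A group acting faithfully by automorphisms of a linearly ordered set is left-orderable. An extension of a left-orderable group by a left-orderable group is left-orderable. A countable left-orderable group embeds in $\Homeo(\R)$.

A \emph{circular order} on a set $Y$ is an alternating function $c\colon Y^3\to\Z$ that equals $\pm1$ on triples of distinct points and satisfies the cocycle identity
\[
c(x,y,z)=c(o,x,y)+c(o,y,z)+c(o,z,x).
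\]

\subsection{Foliated planes}
Let $(P,\F)$ be a foliated plane and let $Y$ be its set of regular leaves. A regular leaf $y$ separates $P$. We say that its left side lies \emph{above} $y$ and its right side \emph{below} $y$. A transversal in $P\setminus\Sigma$ is \emph{positive} if it crosses leaves from right to left.

The complement of the singular leaf through $v$ has $2k$ components, the \emph{sectors} of $v$. They are alternately \emph{upper} and \emph{lower}, according to whether they lie to the left or to the right of their two bounding prongs. We choose the coordinate $z$ so that $\im z^k>0$ in the upper sectors. A positive transversal crosses a regular leaf only from below to above, and a singular leaf only from a lower to an upper sector. So it meets each leaf at most once. Since $\Sigma$ is countable, all but countably many of its points lie on regular leaves.

The positive halves of the regular leaves are disjoint proper rays. Their counterclockwise order at infinity is an $\Aut(P,\F)$-invariant circular order $c$ on $Y$; see \cite{bonatti}. It satisfies
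\begin{equation}\label{eq: sides}
c(x,y,z)=1\quad\text{whenever $x$ is below $y$ and $z$ is above $y$.}
\end{equation}
If $x,y,z$ lie in three different sectors of a singular point, then $c(x,y,z)$ is the cyclic order of these sectors.

By a \emph{chart} we mean an open flow box in $P\setminus\Sigma$, or a disc $\{|z|<\varepsilon\}$ in a coordinate as in Definition \ref{def: plane}. We write $Y_V$ for the set of regular leaves that meet a chart $V$.

\subsection{Groupoids of germs}\label{subsec: groupoids}
Let $\Gamma$ be a set of germs of homeomorphisms, increasing or decreasing, between open intervals of $\R$. A \emph{$\Gamma$-map} is a homeomorphism between open intervals all of whose germs lie in $\Gamma$. We call $\Gamma$ a \emph{groupoid} if it contains the identity germs, is closed under composition and inversion, and each of its elements is the germ of a $\Gamma$-map. It is \emph{countable} if countably many $\Gamma$-maps provide all its germs. We write $\Gamma(x)$ for the orbit of $x$, and $\Gamma_x$ for the isotropy group of germs from $x$ to $x$.

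A germ $h$ fixing $x$ is a \emph{contraction} if $h^2$ moves every nearby point other than $x$ strictly towards $x$. A germ $h$ at $0$ is \emph{odd} if $h(-t)=-h(t)$.

\begin{definition}
A countable groupoid $\Gamma$ is \emph{admissible} if
\begin{enumerate}
\item $\Gamma_0$ consists of odd germs and contains $t\mapsto -t$ and $t\mapsto t/2$;
\item for $x\notin\Gamma(0)$, the group $\Gamma_x$ is trivial or generated by a contraction.
\end{enumerate}
An \emph{extension} of $\Gamma$ is an admissible groupoid $\Gamma'\supset\Gamma$ such that $\Gamma'_x=\Gamma_x$ whenever $\Gamma_x\neq1$ and $x\notin\Gamma'(0)$. It \emph{agrees with $\Gamma$ on} a set $S\subset\R$ if each germ of $\Gamma'$ with source and target in $S$ lies in $\Gamma$.
\end{definition}

An extension of an extension is an extension. The union of a countable chain of extensions is admissible and extends each term of the chain.

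In an admissible groupoid only countably many points have non-trivial isotropy. Indeed, orbits are countable, and each such point outside $\Gamma(0)$ is an isolated fixed point of one of countably many maps. Admissibility also implies:
\begin{equation}\label{eq: U}
\text{an element of $\Gamma_x$ that is the identity on one side of $x$ is trivial.}\tag{U}
\end{equation}
By (U), two $\Gamma$-maps on an interval that agree near one point agree everywhere. Hence every germ in $\Gamma$ extends to a unique maximal $\Gamma$-map. In the admissible case there are only countably many maximal $\Gamma$-maps, since each is determined by its germ at a rational point.

\section{Proof of Theorem \ref{thm: main} without rotations}\label{sec: a}

In this section $G\leq\Aut(P,\F)$ contains no rotation. We first order the regular leaves, and then turn this ordered set into a line.

The stabilizer of a singular point preserves each of its sectors. So we can choose, $G$-invariantly, a linear order on the sectors of each singular point in which all lower sectors precede all upper sectors.

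This defines a linear order $<_V$ on $Y_V$ for each chart $V$. In a flow box we use the order along a positive transversal. In a disc about a singular point we compare sectors first, and within a sector we compare the values of $\im z^k$. These orders are permuted by $G$. They are also locally compatible: each point of $V\cap V'$ lies in a chart $V''\subset V\cap V'$ such that $<_V$ and $<_{V'}$ both restrict to $<_{V''}$. At points of a prong this holds because lower sectors come first. Let $s_V(x,y)$ be $1$, $0$ or $-1$ according as $x<_Vy$, $x=y$ or $y<_Vx$.

\begin{lemma}\label{lem: circular}
There is a $G$-invariant circular order $c'$ on $Y$ that satisfies \eqref{eq: sides} and, for every chart $V$,
\begin{equation}\label{eq: local}
c'(x,y,z)=s_V(x,y)+s_V(y,z)+s_V(z,x)\qquad(x,y,z\in Y_V).
\end{equation}
\end{lemma}

\begin{proof}
Say that $v\in\Sigma$ \emph{splits} a triple of regular leaves if they lie in three different sectors of $v$. At most one point splits a given triple. Indeed, suppose $v'$ splits it, and let $v\neq v'$ lie in the sector $A$ of $v'$. The connected set $P\setminus A$ contains two of the three leaves and lies in a single sector of $v$.

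Let $c_v(x,y,z)$ be the planar cyclic order of the sectors of $v$ containing $x,y,z$. Let $c'_v(x,y,z)$ be their cyclic order with respect to the chosen linear order. Both are cocycles, and both vanish unless $v$ splits the triple, in which case $c_v=c$. Therefore
\[
c'=c+\sum_{v\in\Sigma}(c'_v-c_v)
\]
is a $G$-invariant circular order. It equals $c'_v$ on triples split by $v$, and $c$ on triples that are not split.

Suppose that $y$ separates $x$ from $z$. A singular leaf misses one of the two closed half-planes bounded by $y$, so it does not split the triple. Thus $c'$ satisfies \eqref{eq: sides}.

Equation \eqref{eq: local} says that $c'$ restricts to the cyclic order of $<_V$. For three leaves on one transversal this follows from \eqref{eq: sides}. For three leaves in different sectors of a disc it holds by definition. In the remaining case $x<_Vy$ lie in one sector and $z$ lies in another, and we need $c'(x,y,z)=1$. If the first sector is upper, then $z$ is below $x$ and $y$ is above $x$. If it is lower, then $x$ is below $y$ and $z$ is above $y$. In both cases \eqref{eq: sides} gives the claim.
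\end{proof}

\begin{proposition}\label{prop: order}
There is a $G$-invariant linear order $<$ on $Y$ that restricts to $<_V$ for every chart $V$. If $x<y<z$ and $x,z$ meet a common flow box, then $y$ is above $x$ and below $z$.
\end{proposition}

\begin{proof}
Call an antisymmetric function $m$ on pairs, with values in $\Z$ or $\Z/2$, \emph{additive} if $m(x,z)=m(x,y)+m(y,z)$. An additive function on $Y^2$ that vanishes on every $Y_V^2$ is zero, because $P$ is connected and overlapping charts share a regular leaf.

We construct an antisymmetric function $n\colon Y^2\to\Z$ that restricts to each $s_V$ and satisfies
\begin{equation}\label{eq: n}
n(x,y)+n(y,z)+n(z,x)=c'(x,y,z).
\end{equation}
Fix $o\in Y$. The function $n_0(x,y)=c'(o,x,y)$ satisfies \eqref{eq: n}. By \eqref{eq: local}, $s_V-n_0$ is additive on $Y_V$, so it equals $u_V(y)-u_V(x)$ for some $u_V\colon Y_V\to\Z$. Regard $u_V$ as a function on the dense set of points of $V$ that lie on regular leaves. By local compatibility, $u_V-u_{V'}$ extends to a locally constant function on $V\cap V'$. These functions form a \v{C}ech cocycle. Since $H^1(P;\Z)=0$, we can add constants to the $u_V$ so that they agree on overlaps. The resulting function is locally constant along each regular leaf, so it defines $u\colon Y\to\Z$. Put $n(x,y)=n_0(x,y)+u(y)-u(x)$.

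The difference of two such functions $n$ is additive and vanishes on charts. So $n$ is unique, and hence $G$-invariant. Next, let $d(x,y)$ be $1$ if $x\ne y$ and $0$ otherwise. By \eqref{eq: n}, $n-d$ is additive modulo $2$, and it vanishes modulo $2$ on charts. Thus $n(x,y)$ is odd whenever $x\neq y$.

Declare $x<y$ when $n(x,y)>0$. Distinct leaves are comparable. If $x<y$ and $y<z$, then \eqref{eq: n} gives $n(x,z)\geq 1+1-1$, so the relation is transitive.

If in addition $x,z$ meet a common flow box, then $n(x,z)=1$, and \eqref{eq: n} forces $c'(x,y,z)=1$. Here $z$ is above $x$ and $x$ is below $z$. If $y$ were below $x$ or above $z$, then \eqref{eq: sides} would give $c'(x,y,z)=-1$.
\end{proof}

\begin{lemma}\label{lem: line}
There is a homomorphism $G\to\Homeo(\R)$ whose kernel preserves every regular leaf.
\end{lemma}

\begin{proof}
Choose positive transversals $\tau_i\colon(0,1)\to P$, $i\geq1$, each contained in a flow box, that together meet every regular leaf. For $y\in Y$ let $t_i(y)$ be the Lebesgue measure of the set of $t$ for which $\tau_i(t)$ lies on a regular leaf smaller than $y$. Then $t_i(y)=t$ when $\tau_i(t)\in y$. Define a non-decreasing map $h\colon Y\to(0,1)$ by $h=\sum_i2^{-i}t_i$.

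If the interval between $x$ and $y$ is countable, then $h(x)=h(y)$. If it is uncountable, it contains two leaves meeting the same $\tau_i$, so $h(x)\neq h(y)$. Hence $G$ acts on $h(Y)$ by increasing bijections.

The set $h(Y)$ is dense in $(0,1)$. To see this, partition $Y$ into an initial segment $A$ and a final segment $B$. For each $i$, both $\sup_At_i$ and $\inf_Bt_i$ equal the measure of the set of $t$ for which $\tau_i(t)$ lies on a leaf in $A$; here $\sup\emptyset=0$ and $\inf\emptyset=1$. As the $t_i$ are all non-decreasing, $\sup_Ah=\inf_Bh$. So $h(Y)$ has no gaps, and the action extends to an action on $(0,1)$ by increasing homeomorphisms.

Suppose that $g$ acts trivially, so $h\circ g=h$. Fix $i$ and write $y_t$ for the leaf through $\tau_i(t)$, considering only those $t$ for which it is regular. For $t''<t'<t$ we have $h(y_{t''})<h(gy_{t'})<h(y_t)$. By Proposition \ref{prop: order}, $gy_{t'}$ is below $y_t$. In the same way $gy_{t'}$ is above $y_t$ for $t'>t$. Letting $t'$ tend to $t$ from both sides gives $g\tau_i(t)\in y_t$. Thus $gy_t=y_t$.
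\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main} in case (a)]
Order the points of the regular leaves by comparing their leaves first, and using the orientation within a leaf. These points are dense in $P$, so $G$ acts faithfully on this ordered set and is left-orderable.

Now let $G\leq\Aut(P,\F,\F')$. The prongs of $\F$ and $\F'$ alternate, so $G$ contains no rotation for $\F'$ either. Lemma \ref{lem: line}, applied to both foliations, gives a homomorphism $G\to\Homeo(\R)^2$. Regular leaves of $\F$ and $\F'$ meet at most once, and such intersection points are dense. So the kernel is trivial. Finally, $\Homeo(\R)^2$ embeds in $\Homeo(\R)$ by acting on two disjoint intervals.
\end{proof}

\section{Extending germs to global maps}\label{sec: germs}

The goal of this section is the following statement.

\begin{proposition}\label{prop: global}
Let $\Gamma$ be an admissible groupoid. There are a space $M$, which is a directed union of open subsets homeomorphic to $\R$ and contains $\R$ as an open interval, and a group $\A$ of homeomorphisms of $M$, such that:
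\begin{enumerate}
\item every element of $\Gamma$ is a germ of an element of $\A$;
\item an element of $\A$ that is the identity on a non-empty open set is trivial.
\end{enumerate}
\end{proposition}

The space $M$ is a linearly ordered $1$-manifold, but it need not be second countable.

\subsection{Generic gluing}

\begin{lemma}\label{lem: generic}
Let $\Gamma$ be admissible, let $S\subset\R$ be countable, and let $J,J'$ be compact intervals, each with a chosen orientation. There is an orientation-preserving homeomorphism $\varphi\colon J\to J'$ such that $\Gamma$ and the restriction of $\varphi$ to $\operatorname{int}J$ generate an extension of $\Gamma$ that agrees with $\Gamma$ on $S$.
\end{lemma}

\begin{proof}
Enlarge $S$ so that it is a union of orbits and contains all points with non-trivial isotropy. For a homeomorphism $\varphi\colon J\to J'$, let $\Gr(\varphi)$ be the graph whose vertices are the $\Gamma$-orbits, with one edge from $\Gamma(e)$ to $\Gamma(\varphi(e))$ for each $e\in\operatorname{int}J$. A \emph{cycle} is a non-trivial closed path with no repeated edge or vertex.

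Fix a countable family of $\Gamma$-maps that provides all germs of $\Gamma$. A \emph{word} is an expression
\[
w_\varphi=f_m\circ\dots\circ f_1,\qquad f_i=h_i\circ\varphi^{\epsilon_i},\quad \epsilon_i=\pm1,\quad m\geq1,
\]
with each $h_i$ in this family and $\varphi$ restricted to $\operatorname{int}J$. A point $x=x_0$ in its domain determines points $x_i=f_i(x_{i-1})$, and so a path in $\Gr(\varphi)$ with vertices $\Gamma(x_i)$. Its $i$-th edge $e_i(x)$ is $x_{i-1}$ if $\epsilon_i=1$, and $\varphi^{-1}(x_{i-1})$ otherwise. Every non-trivial path arises in this way. The domain of a word is open in $(\varphi,x)$, and all these points depend continuously on $(\varphi,x)$.

A cycle that avoids $S$ has trivial isotropy at its vertices. So it has a return germ, well defined up to conjugacy and inversion. Call the cycle \emph{hyperbolic} if this germ or its inverse is a contraction. We will find $\varphi$ with the following property.
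\begin{itemize}
\item[$(*)$] Each component of $\Gr(\varphi)$ either is a tree with at most one vertex in $S$, or avoids $S$ and contains exactly one cycle, which is hyperbolic.
\end{itemize}

\smallskip\noindent\textbf{Step 1: $(*)$ is sufficient.}
A germ of the generated groupoid $\Gamma'$ is a composition of germs of $\Gamma$ and $\varphi^{\pm1}$ along a path. A backtrack at a vertex outside $S$ can be cancelled, since the isotropy there is trivial. A path from $S$ to $S$ is a closed path in a tree whose only vertex in $S$ is the base point, so it cancels completely. Thus $\Gamma'$ agrees with $\Gamma$ on $S$. If the component of $x$ contains $s\in S$, then $\Gamma'_x$ is conjugate to $\Gamma'_s=\Gamma_s$. Otherwise $\Gamma'_x$ is trivial or is generated by a conjugate of the return germ of the cycle. So $\Gamma'$ is an extension of $\Gamma$.

\smallskip\noindent\textbf{Step 2: the inductive scheme.}
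Give the space of orientation-preserving homeomorphisms $J\to J'$ the complete metric $\sup|\varphi-\psi|+\sup|\varphi^{-1}-\psi^{-1}|$. At stage $n$ we will have:
\begin{itemize}
\item a homeomorphism $\varphi_n$ and an open neighborhood $\U_n$ of it, of diameter at most $1/n$, with $\overline{\U_{n}}\subset\U_{n-1}$;
\item finitely many disjoint hyperbolic cycles of $\Gr(\varphi_n)$ avoiding $S$, whose edges are called \emph{frozen};
\item finitely many \emph{promises} $(w,I,Z)$. Here $I$ is a compact interval on which $w_{\varphi_n}$ is defined, $Z$ is its set of fixed points in $I$, and the paths from points of $Z$ use only frozen edges. In particular $Z$ is finite.
\end{itemize}
We start with no frozen edges and no promises. Both are kept at all later stages, and $\varphi_{n+1}$ equals $\varphi_n$ near the edges frozen at stage $n$. Let $S_n$ be the union of $S$ and the vertices of the frozen cycles. It is a countable subset of $\R$.

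To \emph{perturb} will mean to fix a neighborhood of the frozen edges, and then change the current homeomorphism outside it by a sufficiently small amount. This keeps us in $\U_n$. It also keeps each promise, since $w$ is unchanged on a fixed neighborhood of $Z$ and has no fixed point on the compact remainder of $I$.

We always take $\U_n$ so small that, for every promise $(w,I,Z)$ and every $\psi\in\U_n$, the map $w_\psi$ is defined on $I$ and fixes no point of $I$ at distance at least $1/n$ from $Z$. The limit $\varphi=\lim\varphi_n$ lies in every $\U_n$ and agrees with $\varphi_n$ on the edges frozen at stage $n$. Hence it keeps all promises.

At each stage we carry out one of the tasks in Step 3. There are countably many, and we schedule each of them infinitely often.

\smallskip\noindent\textbf{Step 3: the tasks.}

\emph{Task $(w,x,y)$, where $x,y\in S_n$ for some $n$.} Do nothing unless $w(x)$ is defined, the edges of its path are distinct, and the first is not frozen. In that case a perturbation near the first edge moves $x_1$ and leaves $f_2,\dots,f_m$ unchanged near the rest of the path. So we can arrange $w(x)\neq y$. Choose $\U_{n+1}$ so that this holds throughout it.

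\emph{Task $(w,I)$, where $I$ is a compact interval with rational endpoints.} Do nothing unless $w$ is defined on $I$ and the intervals $e_1(I),\dots,e_m(I)$ are disjoint. In that case the maps $f_i$ can be perturbed independently of one another.

For each $i$ and each frozen edge $e$, at most one fixed point $x\in I$ has $e_i(x)=e$. If its path also has an unfrozen edge, perturb near that edge so that the word, read cyclically starting from $e$, no longer returns to its starting point. The absence of a fixed point $x\in I$ with $e_i(x)=e$ is an open condition. So after finitely many perturbations, the path of each fixed point in $I$ is either entirely frozen or has no frozen edge. In the same way we arrange that no endpoint of $I$ is a fixed point of the second kind.

A path of the first kind has distinct edges, so it goes once around a frozen cycle. The corresponding fixed points are therefore isolated. Hence the fixed points of the second kind form a compact set. It lies in the interior of a finite union $N\subset\operatorname{int}I$ of compact intervals whose paths use no frozen edge. By perturbing $f_1$ in $N$ we can make any sufficiently small change of $w$ supported in $N$. Using piecewise affine approximation, arrange that $w$ has finitely many fixed points in $N$ and is affine with slope different from $\pm1$ near each.

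Now replace each $f_i$ by $\theta_if_i\theta_{i-1}^{-1}$. Here $\theta_i$ is a homeomorphism close to the identity, supported near the points $x_i$ of the paths of these fixed points, and $\theta_m=\theta_0$. This conjugates $w$ by $\theta_0$ and moves $x_i$ to $\theta_i(x_i)$. Orbits and $S_n$ are countable. So we can put all the points $\theta_i(x_i)$, for $0\leq i<m$ and all these fixed points, in distinct orbits outside $S_n$. The paths are then hyperbolic cycles, disjoint from one another and from $S_n$. Freeze them, and make the promise $(w,I,Z)$, where $Z$ is the set of all fixed points in $I$.

Finally, for each new fixed point $x$, make the promise $(w^2,I_x,\{x\})$ for a small interval $I_x$ around $x$. Choose $\U_{n+1}$ so that the directions in which $w^2$ moves the endpoints of $I_x$ do not change on it. This guarantees that the new cycles are still hyperbolic for the limit $\varphi$.

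\smallskip\noindent\textbf{Step 4: the limit satisfies $(*)$.}
A cycle of $\Gr(\varphi)$ is the path of a fixed point $x$ of some word $w$, and its edges are distinct. For a small rational interval $I$ around $x$, the hypothesis of the task $(w,I)$ holds for $\varphi$, and so for $\varphi_n$ with $n$ large. The promise made at such a stage shows that the cycle is frozen. So the cycles of $\Gr(\varphi)$ are disjoint, hyperbolic, and avoid $S$.

Call the cycles and the vertices in $S$ \emph{marks}, and suppose a component contains two marks. A shortest path between distinct marks has distinct edges, and its first edge is not frozen. It gives a word $w$ and points $x,y\in\bigcup_nS_n$ with $w_\varphi(x)=y$. For large $n$ the corresponding path for $\varphi_n$ is defined and has distinct edges. Its first edge is not frozen, since otherwise $\varphi$ would have that same first edge. The task $(w,x,y)$ then gives $w_\varphi(x)\neq y$, a contradiction.
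\end{proof}

\subsection{Adding reflections}
We now show that any point can be brought into the orbit of $0$, where the reflection $t\mapsto -t$ is available. Say that a germ at $x$ is \emph{almost in} $\Gamma$ if it has a representative whose germs at all points other than $x$ lie in $\Gamma$. Adjoining countably many such germs to a countable groupoid generates a countable groupoid.

\begin{lemma}\label{lem: merge}
Let $\Gamma$ be admissible, and let $\kappa$ be a germ from $x$ to $y\notin\Gamma(x)$ that is almost in $\Gamma$, with $\kappa\Gamma_x\kappa^{-1}\subset\Gamma_y$. Suppose that $y=0$ or $\Gamma_y=1$. Then $\Gamma$ and $\kappa$ generate an extension of $\Gamma$. All its new germs have source and target in $\Gamma(x)\cup\Gamma(y)$.
\end{lemma}

\begin{proof}
The last assertion is clear. In a composition from $y$ to $y$, the occurrences of $\kappa^{-1}$ and $\kappa$ alternate. So it is a product of elements of $\Gamma_y$ and $\kappa\Gamma_x\kappa^{-1}$. Thus the two orbits merge, and the isotropy at $y$ does not change.
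\end{proof}

\begin{lemma}\label{lem: conjugacy}
Let $\Gamma$ be admissible, $S$ countable, $a\in\Gamma_p$ an increasing contraction, and $m\geq1$. Choose a side of $p$ and a side of $0$. There are an extension $\Gamma'$ that agrees with $\Gamma$ on $S$, and a $\Gamma'$-map $\Phi$ between open intervals ending at $p$ and $0$ on the chosen sides, such that $\Phi\circ a=2^{-m}\Phi$. In particular $\Phi(t)\to0$ as $t\to p$.
\end{lemma}

\begin{proof}
Enlarge $S$ as in Lemma \ref{lem: generic}. Choose $u$ close to $p$ and $u'$ close to $0$, on the chosen sides and in different orbits outside $S$. Apply Lemma \ref{lem: generic} to the set $S\cup\{u,u'\}$, the interval from $u$ to $a(u)$, and the interval from $u'$ to $2^{-m}u'$. Define $\Phi$ between $u$ and $p$ by $\Phi(a^jt)=2^{-jm}\varphi(t)$ for $j\geq0$. Its germs lie in the new groupoid except at the points $a^j(u)$, $j\geq1$. The new orbits of $u$ and $u'$ are still distinct, avoid $S$, and have trivial isotropy. So Lemma \ref{lem: merge} lets us adjoin the germ of $\Phi$ at $a(u)$, and the remaining germs follow by equivariance.
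\end{proof}

\begin{lemma}\label{lem: absorb}
For every admissible $\Gamma$ and every $p\in\R$, there is an extension $\Gamma'$ with $p\in\Gamma'(0)$.
\end{lemma}

\begin{proof}
Assume $p\notin\Gamma(0)$. By Lemma \ref{lem: merge}, it is enough to find an extension that agrees with $\Gamma$ on $\{p,0\}$, and a germ $\kappa$ from $p$ to $0$, almost in this extension, with $\kappa\Gamma_p\kappa^{-1}\subset\Gamma_0$.

If $\Gamma_p$ is trivial, apply Lemma \ref{lem: generic} twice, to get increasing maps $[p,p+1]\to[0,1]$ and $[p-1,p]\to[-1,0]$. If $\Gamma_p$ is generated by an increasing contraction, apply Lemma \ref{lem: conjugacy} with $m=1$ to the two right sides and then to the two left sides. In both cases the two maps together define $\kappa$.

If $\Gamma_p$ is generated by a decreasing contraction $a$, apply Lemma \ref{lem: conjugacy} to $a^2$, with $m=2$, on the right sides. Put $\kappa=\Phi$ to the right of $p$ and $\kappa=-2\,\Phi\circ a$ to the left. Then $\kappa\circ a=-\kappa/2$.
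\end{proof}

\begin{lemma}\label{lem: continue}
Every admissible $\Gamma$ has an extension $\Gamma^+$ with the following property. If a $\Gamma$-map has a finite limit at a finite endpoint of its domain, then it extends past this endpoint as a $\Gamma^+$-map.
\end{lemma}

\begin{proof}
Let $E$ be the countable set of finite endpoints of domains of maximal $\Gamma$-maps. Apply Lemma \ref{lem: absorb} to its points in turn and take the union. This gives an extension $\Gamma'$ with $E\subset\Gamma'(0)$.

Let $H\supset\Gamma'_0$ be the group of odd germs at $0$ that are almost in $\Gamma'$. Each is determined by the maximal $\Gamma'$-map with which it agrees just to the right of $0$, so $H$ is countable. Let $\Gamma^+$ be generated by $\Gamma'$ and $H$. It has the same orbits as $\Gamma'$, its isotropy group at $0$ is $H$, and it has no new germs outside the orbit of $0$. So it is an extension.

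Let $f$ be a $\Gamma$-map with finite limit $b'$ at a finite endpoint $b$. If $f$ does not extend past $b$ as a $\Gamma$-map, then $b,b'\in E$. Choose germs $\kappa,\kappa'\in\Gamma'$ from $b,b'$ to $0$. The map $\kappa'f\kappa^{-1}$ is defined on one side of $0$. Its odd extension $h$ belongs to $H$, because $t\mapsto-t$ is a $\Gamma'$-map near $0$. The germ $\kappa'^{-1}h\kappa\in\Gamma^+$ continues $f$ past $b$.
\end{proof}

\subsection{The global model}

\begin{proof}[Proof of Proposition \ref{prop: global}]
Define extensions $\Gamma^\alpha$ for all countable ordinals by $\Gamma^0=\Gamma$ and $\Gamma^{\alpha+1}=(\Gamma^\alpha)^+$, taking unions at limit ordinals. The groupoid $\Gamma^*=\bigcup_{\alpha<\omega_1}\Gamma^\alpha$ satisfies (U). A $\Gamma^*$-map is, near each point, a $\Gamma^\alpha$-map for some $\alpha$. Countably many such neighborhoods cover its domain, so a single $\alpha<\omega_1$ works everywhere. Therefore:
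\begin{equation}\label{eq: C}
\text{a $\Gamma^*$-map with a finite limit at a finite endpoint extends past it as a $\Gamma^*$-map.}\tag{C}
\end{equation}

A \emph{$\Gamma^*$-interval} is a space homeomorphic to $\R$ with an atlas whose transition germs lie in $\Gamma^*$. A \emph{morphism} is a map whose germs, read in the atlases, lie in $\Gamma^*$. Morphisms between $\Gamma^*$-intervals are open embeddings. By (U), each is determined by any one of its germs.

A germ of a morphism from $N$ to $N'$ extends to a maximal isomorphism $f\colon I\to I'$ between open subintervals. By (C), it is impossible for an end of $I$ and the corresponding end of $I'$ to be points of $N$ and $N'$ respectively. So at each end, one of $N,N'$ has no points beyond the glued part. Hence $N\cup_fN'$ is again a $\Gamma^*$-interval.

Consider, up to isomorphism, all $\Gamma^*$-intervals equipped with a morphism from $\R$. Between two of them there is at most one morphism compatible with $\R$. By gluing, any two map to a third. Let $M$ be the direct limit of this system, and let $\A$ be its group of invertible morphisms. Property (2) follows from (U).

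Any germ of a morphism from a $\Gamma^*$-interval $N$ to $M$ extends to all of $N$. Indeed, the germ takes values in some member $N'$ of the system, and $N\cup_fN'$ is also a member. By uniqueness, a germ of a morphism from $M$ to $M$ therefore extends to all of $M$. So does its inverse germ, and the two extensions are mutually inverse. This proves (1).
\end{proof}

\section{Groups with rotations}\label{sec: b}

\subsection{Proof of Theorem \ref{thm: develop}}

\begin{proof}
\textbf{Step 1: the groupoid of the action.}
Choose positive transversals parametrized by the intervals $(2i,2i+1)$, $i\geq1$, that together meet every regular leaf and every prong. A \emph{projection} is a map from a small open subset of $P\setminus\Sigma$ to $\R$, given by sliding along the leaves of $P\setminus\Sigma$ to one of these transversals. For projections $p,p'$ defined near $x$ and $gx$, where $g\in G$, there is a unique germ $\gamma$ with $p'\circ g=\gamma\circ p$ near $x$. Let $\Gamma$ be generated by these germs and by the maps $t\mapsto-t$ and $t\mapsto t/2$ on $(-1,1)$.

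This groupoid is countable, because $G$ is countable and countably many flow boxes cover $P\setminus\Sigma$. Regular leaves and prongs are simply connected. So the isotropy at a point of a transversal consists of the holonomy germs of the stabilizer of its leaf or prong. By hypothesis this group is trivial or generated by a contraction. Hence $\Gamma$ is admissible.

\smallskip\noindent\textbf{Step 2: the singular points.}
Choose one point $v$ in each $G$-orbit of $\Sigma$. In a sector of $v$, the leaves near $v$ are parametrized by $\im z^k$. They are also parametrized by one side of a transversal to either bounding prong.

Suppose the stabilizer $G_v$ is non-trivial. Let $g_v$ generate it, and let $m$ be the order of the permutation that $g_v$ induces on the prongs. Every $G_v$-orbit of prongs or of sectors has $m$ elements. The holonomy of $g_v^m$ at each prong is a contraction or an expansion. Adjacent prongs share a sector, so the same alternative holds at all of them. Replacing $g_v$ by its inverse if necessary, we assume they are all contractions.

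Let $S$ consist of $0$ and all parameters of points on prongs. For each chosen $v$, take one sector $A$ from each $G_v$-orbit, and the corresponding side of a transversal to a bounding prong. Apply Lemma \ref{lem: conjugacy} to the holonomy of $g_v^m$ on this side, with the integer $m$. Use the right side of $0$ if $A$ is upper and the left side if $A$ is lower. If $G_v$ is trivial, use Lemma \ref{lem: generic} instead to identify the same one-sided neighborhoods. Performing these countably many steps in turn gives an extension that agrees with $\Gamma$ on $S$.

We obtain a function $f_v$ near $v$ on each chosen sector. When $G_v\ne1$ it satisfies $f_v\circ g_v^m=2^{-m}f_v$, so it extends to the other sectors by the rule
\begin{equation}\label{eq: fv}
f_v\circ g_v=f_v/2\quad\text{near }v.
\end{equation}
Put $f_v=0$ on the singular leaf. Then $f_v$ is continuous and open on a small disc about $v$, and in each sector it is a strictly increasing function of $\im z^k$. Off the prongs, it is locally a projection followed by a germ of the current groupoid.

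Along a prong we have $f_v=\kappa\circ p$, where $p$ is a projection and $\kappa$ is a germ from some $s\in S$ to $0$. This germ is almost in the current groupoid, and it conjugates $\Gamma_s$ into $\Gamma_0$. Different $G$-orbits of prongs still lie in different orbits of the groupoid, none of which is the orbit of $0$. So Lemma \ref{lem: merge} lets us adjoin in turn one such $\kappa$ for each $G$-orbit of prongs. By \eqref{eq: fv}, the germs for all other prongs of the chosen points are then included too. Call the resulting admissible groupoid $\Gamma'$. Near every point of its punctured disc, $f_v$ is now a projection followed by a germ of $\Gamma'$.

\smallskip\noindent\textbf{Step 3: the developing map.}
Apply Proposition \ref{prop: global} to $\Gamma'$. Call a map from an open subset of $P$ to $M$ \emph{distinguished} if it is locally of the form $\alpha\circ p\circ g$ or $\alpha\circ f_v\circ g$, with $\alpha\in\A$, $g\in G$ and $p$ a projection. Such maps exist near every point and are open.

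Two distinguished germs at the same point differ by an element of $\A$. At non-singular points this follows from Steps 1 and 2, and at singular points from \eqref{eq: fv}. The element is unique by property (2) of Proposition \ref{prop: global}. Hence the distinguished germs form a covering space of $P$, and $\A$ acts simply transitively on its fibers. Since $P$ is simply connected, there is a distinguished map $D\colon P\to M$, unique up to $\A$. For $g\in G$ the map $D\circ g$ is also distinguished, so $D\circ g=\rho(g)\circ D$ for a homomorphism $\rho\colon G\to\A$.

The invariant set $D(P)$ is open, connected and $\sigma$-compact, so it is homeomorphic to $\R$. The map $D$ is constant on leaves and strictly monotone on transversals. Its direction of monotonicity on positive transversals is locally constant on the connected set $P\setminus\Sigma$. Orient $D(P)$ so that $D$ is increasing on them. Since $G$ preserves positive transversals, $\rho(G)$ preserves this orientation.
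\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Theorem \ref{thm: main} in case (b)]
If $\Sigma=\emptyset$, case (a) applies. Otherwise $G$ acts on the countable set $\Sigma$ with cyclic stabilizers, so $G$ is countable. Let $\rho$ and $D$ be given by Theorem \ref{thm: develop}.

A rotation $g\in G$ lies in a leaf stabilizer, so it has infinite order. A non-trivial power of $g$ preserves a prong and has non-trivial holonomy there. As $D$ is constant on leaves and injective on transversals, $\rho(g)\neq1$. Thus $\ker\rho$ contains no rotation, and it is left-orderable by case (a). The image of $\rho$ is left-orderable as well. So $G$ is left-orderable and, being countable, embeds in $\Homeo(\R)$.
\end{proof}

We need two properties of Anosov-like actions. The first is one of the defining axioms: a non-trivial element that preserves a leaf fixes a point $x$ of it, and is a topological expansion on one leaf through $x$ and a topological contraction on the other. The second is \cite[Theorem 1.2]{bbm}: if the plane has a singular point, then point stabilizers are trivial or virtually isomorphic to $\Z$.

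\begin{proof}[Proof of Corollary \ref{cor: anosov}]
By the axiom, the action is faithful and point stabilizers are torsion-free. If $\Sigma=\emptyset$, case (a) applies. Otherwise point stabilizers are trivial or infinite cyclic.

The stabilizer of a singular leaf fixes its singular point. The stabilizer $K$ of a regular leaf $\ell$ also fixes a point, by the following standard argument. Every non-trivial element of $K$ is an increasing expansion or contraction of $\ell$, so the expansions form the positive cone of a bi-invariant order. If $f,g$ are expansions and $n$ is large, then $g^{-1}f^n$ maps a compact interval about the fixed point of $f$ over a neighborhood of itself, so it is an expansion. The order is therefore Archimedean, and $K$ is abelian by H\"older's theorem. Hence its non-trivial elements all have the same fixed point.

So leaf stabilizers of $\F_1$ are trivial or infinite cyclic. Holonomy germs can be read on the $\F_2$-leaf through the fixed point, where they are contractions or expansions. Thus case (b) applies.
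\end{proof}

\subsection{A group that is not left-orderable}

\begin{proof}[Proof of Proposition \ref{prop: example}]
The map $\cos\colon\C\to\C$ is a regular branched covering with local degree $2$ over $\pm1$ and deck group $\Delta\cong\Z/2*\Z/2$. Pull back the oriented foliations by lines of slope $1$ and of slope $-1$. No such line contains both branch values, so we get a bifoliated plane $(P,\F_1,\F_2)$, with $k=2$ at every singular point.

Let $B$ be a closed strip that is bounded by two lines of slope $1$ and misses $\pm1$. Its preimage is a locally finite union of copies of $B$, permuted simply transitively by $\Delta$. On each copy we can apply an arbitrary element of $\Homeo([0,1])$ in the direction of $\F_2$, and extend by the identity elsewhere. So the unrestricted wreath product $\Homeo([0,1])^\Delta\rtimes\Delta$ is a subgroup of $\Aut(P,\F_1,\F_2)$.

Consider the Hantzsche--Wendt group
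\[
G=\langle a,b\mid ab^2a^{-1}=b^{-2},\ ba^2b^{-1}=a^{-2}\rangle.
\]
It is the amalgam of the Klein bottle groups $\langle a,b^2\rangle$ and $\langle b,a^2\rangle$ over $\langle a^2,b^2\rangle\cong\Z^2$. So it is torsion-free, and $G/\Z^2\cong\Delta$. By the Kaloujnine--Krasner theorem, it embeds in $(\Z^2)^\Delta\rtimes\Delta$ compatibly with the projections to $\Delta$. Since $\Z^2$ embeds in $\Homeo([0,1])$, we get $G\leq\Aut(P,\F_1,\F_2)$.

The stabilizer of a leaf projects to a subgroup of $\Delta$ that preserves either a copy of $B$ or the leaf itself. As $\cos$ is at most two-to-one on leaves, this subgroup has order at most $2$. So every leaf stabilizer, and hence every point stabilizer, is conjugate into one of the two Klein bottle groups, which are left-orderable.

It is well known that $G$ is not left-orderable. The relations are unchanged when $a$ or $b$ is inverted, so in a left-order we could assume $a,b>1$. But $(ab)^2(ba)^2=ab^{-1}a^2ba=1$.
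\end{proof}

\section{Further Questions}

\subsection{Hypotheses at the singular points only}
Conditions (a) and (b) are sufficient for left-orderability, and we do not have a criterion that is also necessary. In Proposition \ref{prop: example} the stabilizers of singular points are Klein bottle groups. Is $G\leq\Aut(P,\F)$ left-orderable whenever these stabilizers are trivial or infinite cyclic, with no assumption on regular leaves? Our proof uses the assumption on regular leaves in Lemma \ref{lem: absorb}, which needs the isotropy to act in the same way on both sides of a point.

\subsection{Odd prongs}
A foliation with an odd-pronged singularity cannot be oriented, and the function $f_v$ of Section \ref{sec: b} does not exist there. Our results do not cover this part of the question in \cite{cl}. It would be interesting to find a condition on the rotations at such points that still gives an action on the line.

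\end{document}
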